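\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{introcorollary}[introtheorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\boldsymbol{R}}
\renewcommand{\L}{\boldsymbol{L}}
\newcommand{\inner}[2]{\left\langle{#1},{#2}\right\rangle}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\II}{I\!I}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\supp}{\operatorname{supp}}

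\title[Deformations and rigidity of mixed type surfaces]
{Isometric deformations and local rigidity of mixed type surfaces
in Lorentz-Minkowski space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
By a theorem of Honda, a mixed type surface in Lorentz-Minkowski
$3$-space can be deformed isometrically near a non-degenerate lightlike
point if the surface is real analytic and the point is generic.
We show that either hypothesis can be removed, but not both.
In the real analytic category, isometric realizations and deformations
exist at every non-degenerate lightlike point.
In the smooth category, they exist at points of the second kind, and at
points of the first kind where the lightlike singular curvature has at
most a simple zero. This order is optimal: with a double zero, we
construct a smooth metric with no local realization, and a smooth
surface which is locally determined by its metric up to congruence.
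\end{abstract}
\maketitle

\section{Introduction}

Let $\L^3$ be $\R^3$ with the metric
$\inner{~}{~}=dx_1^2+dx_2^2-dx_3^2$.
A connected surface $f:\Sigma\to\L^3$ is of \emph{mixed type} when it has
both spacelike and timelike points. Between them lie the
\emph{lightlike points}, where the induced metric $g$ has rank one.
Put $\lambda:=\det(g_{ij})$. A lightlike point is \emph{non-degenerate} if
$d\lambda\ne0$ there. It is then of the \emph{first kind} if the null
direction is transversal to the curve $\{\lambda=0\}$, and of the
\emph{second kind} otherwise. At points of the first kind, Honda, Saji and
Teramoto \cite{HST} defined the lightlike singular curvature $\kappa_L$,
which depends only on $g$, and the lightlike normal curvature $\kappa_N$.

Honda \cite{Honda} studied \emph{generic} lightlike points. These are the
points of the first kind with $\kappa_L\neq0$, and the points of the second
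kind lying on a non-null curve of unbounded geodesic curvature. For a real
analytic metric, he counted the local realizations which send a
distinguished curve through such a point into a given space curve, and he
deduced the existence of non-trivial isometric deformations.

For Riemannian metrics and Euclidean $3$-space, analytic local realizations
always exist by the Janet--Cartan theorem. Smooth ones exist where the
Gaussian curvature or its differential is non-zero; see
\cite{Lin,NM,CCSWY}. A smooth metric with no smooth local realization was
recently constructed in \cite{OpenAI}; it is Euclidean to infinite order at
the point in question. Classical examples of local rigidity occur at planar
points \cite{Efimov,Usmanov}.

In this paper, we ask which of the hypotheses of \cite{Honda} are needed.

\subsection{Statement of results}
A \emph{metric} is a smooth symmetric $2$-tensor $g$ on a surface.
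We call $p$ a \emph{semidefinite point} if $g_p$ is positive semidefinite of
rank one. Non-degeneracy, the two kinds, and $\kappa_L$ make sense at such
points. A \emph{realization} of $g$ at $p$ is a germ of an immersion $f$
into $\L^3$ which induces $g$. Two germs are \emph{congruent} if they differ
by composition with an isometry of $\L^3$. A \emph{non-trivial isometric
deformation} of $f$ at $p$ is a smooth family $f_s$ $(|s|<s_0)$ of
realizations on a fixed neighborhood of $p$, with $f_0=f$, whose germs at
$p$ are pairwise non-congruent.

Let $\eta$ be a null vector at $p$, let $\Gamma_{ij,k}$ be the Christoffel
symbols of the first kind, and let $K$ be the Gaussian curvature. We set
$$
 h_p(\partial_i,\partial_j):=\Gamma_{ij,k}\,\eta^k,\qquad
 \K:=-\lambda^2K .
$$
The form $h_p$ is due to Kossowski \cite{Kossowski}. By Brioschi's formula,
$\K$ is a polynomial in the $2$-jet of $g$, so it is smooth across
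$\{\lambda=0\}$. \emph{At a non-degenerate point we always have $h_p\ne0$}
(Lemma \ref{lem:inv}).

\begin{introtheorem}\label{thm:A}
Let $p$ be a semidefinite point of a real analytic metric $g$ with
$h_p\ne0$. Let $c$ be any real analytic curve such that
$$
 c(0)=p,\qquad g(c',c')=1,\qquad h_p(c'(0),c'(0))\ne0,
$$
and let $\gamma$ be a real analytic unit-speed spacelike curve in $\L^3$
with $\gamma''(0)\ne0$. Then the number of real analytic realizations $f$
at $p$ with $f\circ c=\gamma$ is two if $\gamma''(0)$ is not lightlike, and
one if it is lightlike. Every real analytic realization at $p$ has a
non-trivial isometric deformation.

If $\K(p)<0$, all this remains true with `smooth' in place of
`real analytic'.
\end{introtheorem}

Curves $c$ as above always exist. Counting both orientations of $\gamma$,
we recover the numbers four and two of \cite[Theorem A]{Honda}.
The assumption $h_p\neq0$ cannot be omitted (Example \ref{ex:flat}).

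\begin{introtheorem}\label{thm:B}
Let $p$ be a semidefinite point of a smooth metric $g$ with $h_p\ne0$.
If $\K(p)\ne0$ or $d\K(p)\ne0$, then $g$ has a smooth realization at $p$,
and every smooth realization at $p$ has a non-trivial isometric deformation.
\end{introtheorem}

\begin{introcorollary}\label{cor:C}
A smooth mixed type surface has a non-trivial isometric deformation at a
non-degenerate lightlike point $p$ in each of the following cases:
\begin{itemize}
\item[(1)] the surface is real analytic;
\item[(2)] $p$ is of the second kind;
\item[(3)] $p$ is of the first kind, and $\kappa_L$ has at most a simple
zero at $p$.
\end{itemize}
\end{introcorollary}

It is natural to expect the same at every non-degenerate point of a smooth
surface. This fails at the very next order.

\begin{introtheorem}\label{thm:D}
On a neighborhood of the origin of $\R^2$, there exist
\begin{itemize}
\item[(1)] a smooth metric which has no smooth realization at the origin;
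\item[(2)] a smooth mixed type surface $f$ such that every smooth
realization of its metric at the origin is congruent to $f$.
\end{itemize}
In both examples, the origin is a non-degenerate point of the first kind,
$\kappa_L$ has a zero of order exactly two there, and all other
semidefinite points are generic.
\end{introtheorem}

So the order of vanishing allowed in Theorem \ref{thm:B} and Corollary
\ref{cor:C} is optimal. We do not classify the individual smooth germs with
$\K(p)=0$ and $d\K(p)=0$.

\subsection{Organization of this paper}
Section \ref{sec:prelim} collects the invariants and two facts from
analysis. In Section \ref{sec:time}, we reduce the problem to an equation
for the time coordinate which is regular at lightlike points. This is
Darboux's classical device; for its use in Minkowski space, see \cite{WY}.
In Section \ref{sec:positive}, we treat this equation at clean zeros of
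$\K$ by the method of strongly symmetric positive systems of \cite{CCSWY}.

Section \ref{sec:lens} prepares Theorem \ref{thm:D}. Its scheme comes from
\cite{OpenAI}: a hyperbolic region of the shape $x^2<\mu(y)$, estimates in
flow coordinates on two caps, propagation up to a thin perturbation,
comparison with a Taylor polynomial, and Baire's theorem. We give complete
proofs, with three changes. Our cap estimate works at every level of the
region. A blow-up argument then \emph{identifies} the second fundamental
form of a realization, which leads to rigidity. Finally, the asymptotic
direction at a lightlike point is intrinsic, which allows $\K$ to vanish
only to second order. The main results are proved in Section
\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Invariants of semidefinite points}
The non-tensorial term in the transformation law of $\Gamma_{ij,k}$ is
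annihilated by $\eta$. Hence $h_p$ is a symmetric bilinear form, defined up
to a non-zero factor. Under a coordinate change, $\K$ is multiplied by the
fourth power of the Jacobian.

\begin{lemma}\label{lem:inv}
Let $p$ be a non-degenerate semidefinite point. Then $h_p\ne0$.
If $p$ is of the second kind, then $\K(p)<0$. If $p$ is of the first kind,
then $\kappa_L$ is a smooth positive multiple of $\K|_{\{\lambda=0\}}$ near
$p$. The curves $c$ in \cite[Theorem A]{Honda} satisfy
$h_p(c'(0),c'(0))\ne0$.
\end{lemma}

\begin{proof}
Take coordinates with $g=E\,du^2+G\,dv^2$, $E(u,0)=1$ and $G(p)=0$, whose
$u$-axis is a given non-null curve through $p$ \cite[Section 3]{Honda}. Then
$$
 \K=\tfrac12\lambda(E_{vv}+G_{uu})-\tfrac14(E_v\lambda_v+G_u\lambda_u).
$$
At $p$ we have $d\lambda=dG$ and
$$
 h_p=-\tfrac12E_v\,du^2+G_u\,du\,dv+\tfrac12G_v\,dv^2,\qquad
 \K=-\tfrac14(E_vG_v+G_u^2).
$$
So $h_p\ne0$. At a point of the second kind, $G_v=0\ne G_u$.
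For the first kind, take $\{\lambda=0\}$ as the $u$-axis. Along it, $G_u=0$
and $\kappa_L=-E_v/(2\sqrt[3]{G_v})$, so that
$\K=\frac12\kappa_L|G_v|^{4/3}$. In both cases, the condition imposed on
the $u$-axis in \cite{Honda} is $E_v(p)\neq0$.
\end{proof}

\subsection{Two facts from analysis}

\begin{fact}[cf.\ \cite{CH}]\label{fact:cauchy}
The Cauchy problem on $\{x=0\}$ for an equation
$t_{xx}+\Phi(x,y,t_x,t_y,t_{xy},t_{yy})=0$ has a unique real analytic germ
of solution if $\Phi$ and the data are real analytic. It has a unique smooth
germ of solution if they are smooth and the equation is strictly hyperbolic
at the data. In both cases, the solution depends smoothly on parameters.
\end{fact}

\begin{fact}[{\cite[Section 28.3]{Hormander}}]\label{fact:UC}
Let $P$ be a second order linear operator with smooth coefficients and real
principal symbol $\mathfrak p$. Let $\varphi$ be smooth, with $\varphi(q)=0$
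and $\mathfrak p(q,d\varphi)\ne0$. Suppose that
$\{\mathfrak p,\{\mathfrak p,\varphi\}\}>0$ at each $(q,\xi)$, $\xi\ne0$,
where $\mathfrak p=\{\mathfrak p,\varphi\}=0$. Then a smooth solution of
$Pw=0$ which vanishes on $\{\varphi>0\}$ vanishes near $q$.
In particular, if $P$ is elliptic on a connected open set, a solution which
vanishes on a non-empty open subset vanishes identically.
\end{fact}

\section{The equation of the time function}\label{sec:time}

We use coordinates $(x,y)$ with $p=(0,0)$. Consider functions $t$ for which
$$
 \hat g:=g+dt^2
$$
is positive definite. At a semidefinite point, this means $dt(\eta)\ne0$.
Hats denote the objects of $\hat g$, and $\cof$ denotes the cofactor matrix.
We set
$$
 \D(t)=\D_g(t):=\hat K\hat\lambda^{1/2},\qquad
 H:=\hat\nabla^2t,\qquad (a^{ij}):=\hat\lambda^{-1/2}\cof(H_{ij}).
$$

Let $f=(\bar f,t)$ be a realization at $p$, where $\bar f$ takes values in
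$\R^2$. We call $t$ its \emph{time function}. Since $df(\eta)$ is lightlike,
$dt(\eta)\ne0$. Also $\hat g=d\bar f\cdot d\bar f$, so $\D(t)=0$.
Conversely, if $\D(t)=0$, then $\hat g$ has a local isometry $\bar f$ to
$\R^2$, determined by its $1$-jet at one point, and $(\bar f,t)$ is a
realization. As $\hat\nabla^2f=(0,0,H)$, the second fundamental form of $f$
is a non-zero multiple of $H$ wherever $\lambda\neq0$.

\begin{lemma}\label{lem:D}
The value $\D_g(t)$ depends only on $dt$, the second derivatives of $t$, and
the $2$-jet of $g$. Moreover,
\begin{equation}\label{eq:lin}
 \D'(t)u=\partial_i(a^{ij}\partial_ju),\qquad
 \det H=\lambda\hat K+\K/\hat\lambda .
\end{equation}
At a semidefinite point $p$, the vector $\eta:=\hat\nabla t$ is null for
$g$, and $H=-h_p$.
\end{lemma}

\begin{proof}
We have $\hat\Gamma_{ij,k}=\Gamma_{ij,k}+t_{ij}t_k$. The second derivatives
of $\hat g$ enter $\hat K\hat\lambda$ only through
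\begin{equation}\label{eq:top}
 -\tfrac12(\hat g_{11,yy}-2\hat g_{12,xy}+\hat g_{22,xx})
 =-\tfrac12(g_{11,yy}-2g_{12,xy}+g_{22,xx})+t_{xx}t_{yy}-t_{xy}^2 .
\end{equation}
This gives the first assertion.

Under a variation $\dot g$ of $\hat g$, the curvature form varies by
$\frac12\operatorname{div}(\operatorname{div}\dot g-d\operatorname{tr}\dot g)\,d\hat A$.
For $\dot g=dt\otimes du+du\otimes dt$, the expression in parentheses is
$C_t\hat\nabla u+C_u\hat\nabla t$, where
$C_t:=(\hat\Delta t)\hat g-\hat\nabla^2t$. By the Ricci identity,
$$
 \operatorname{div}(C_t\hat\nabla u)=\hat\Delta t\,\hat\Delta u
 -\hat g(\hat\nabla^2t,\hat\nabla^2u)-\hat K\hat g(\hat\nabla t,\hat\nabla u),
$$
which is symmetric in $t$ and $u$. So the variation is
$\operatorname{div}(C_t\hat\nabla u)\,d\hat A$. Since
$C_t^{ij}=\cof(H)^{ij}/\hat\lambda$, this is the first formula of
\eqref{eq:lin}.

Next, $1-|\hat\nabla t|^2=\lambda/\hat\lambda$. Where $\lambda\ne0$, the
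Gauss equation for the graph of $t$ in
$(\Sigma\times\R,\hat g-dx_3^2)$ reads
$\lambda K=\hat\lambda\hat K-(\hat\lambda/\lambda)\det H$. This is the
second formula. Being an identity between continuous functions of jets, it
also holds where $\lambda=0$. Finally,
$$
 g(\hat\nabla t,\cdot)=(\lambda/\hat\lambda)\,dt,\qquad
 H_{ij}=(\lambda/\hat\lambda)\,t_{ij}-\Gamma_{ij,k}(\hat\nabla t)^k ,
$$
which proves the last assertion.
\end{proof}

The coefficient $a^{11}=\partial\D/\partial t_{xx}$ does not involve
$t_{xx}$. So, where $a^{11}\ne0$, we may write
\begin{equation}\label{eq:normal}
 \D(t)/a^{11}=t_{xx}+\Phi(x,y,t_x,t_y,t_{xy},t_{yy}).
\end{equation}
This applies near $p$ whenever $h_p(\partial_y,\partial_y)\neq0$. We set
$$
 \sigma:=a^{12}/a^{11},\qquad X:=\partial_x+\sigma\partial_y,\qquad
 k:=\det(a^{ij})/(a^{11})^2 .
$$
At a solution, \eqref{eq:lin} shows that $k=\K/(\hat\lambda a^{11})^2$, and
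that the linearization of \eqref{eq:normal} is
\begin{equation}\label{eq:P}
 X^2+k\,\partial_y^2+\beta_1X+(k_y+k\beta_2)\,\partial_y ,
\end{equation}
where $\beta_1=\sigma_y+X\log|a^{11}|$ and $\beta_2=\partial_y\log|a^{11}|$.
Thus the equation is elliptic where $\K>0$ and hyperbolic where $\K<0$.

To distinguish realizations, we use the congruence invariant
$\Theta:=\inner{f_{yy}}{f_{yy}}(p)$. Since
$|\bar f_{yy}|^2=\hat g^{kl}\hat\Gamma_{22,k}\hat\Gamma_{22,l}$ and
$|\hat\nabla t|=1$ at $p$, we have
\begin{equation}\label{eq:Theta}
 \Theta=\hat g^{kl}\Gamma_{22,k}\Gamma_{22,l}
 +2t_{yy}\,h_p(\partial_y,\partial_y)\qquad(\eta=\hat\nabla t).
\end{equation}
Hence, if $h_p(\partial_y,\partial_y)\neq0$, then $\Theta$ has non-zero
derivative under any variation of $t$ which fixes $dt(p)$ and changes
$t_{yy}(p)$.

\section{Symmetric positive systems}\label{sec:positive}

For an operator $L=A^i\partial_i+B$ on $\R^2$-valued functions with
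symmetric matrices $A^i$, consider the quadratic forms
$$
 Q_0:=B+B^T-\partial_iA^i,\qquad
 Q_1(\xi_1,\xi_2):=\sum_{i,j}\xi_j^T(\partial_jA^i)\xi_i
 \quad(\xi_1,\xi_2\in\R^2).
$$
Fix a cutoff function $\chi$ equal to $1$ near the origin, and put
$\chi_\delta:=\chi(\cdot/\delta)$. The next lemma is a form of
\cite[Theorem 1]{CCSWY}. We include a proof because we need a smooth
two-sided inverse.

\begin{lemma}\label{lem:NM}
Let $\F(W)$ be a smooth non-linear first order operator, defined near the
origin for small $(W,DW)$, with $\F(0)=0$. Suppose that all its
linearizations have symmetric $A^i$, and that $Q_0$ and $Q_1$ of $\F'(0)$
are positive definite at the origin. Then there are a closed disc $\Delta$
and a diffeomorphism $\G$ between neighborhoods of $0$ in
$C^\infty(\Delta,\R^2)$ such that $\G(0)=0$, and $\G(W)=\F(W)$ on a fixed
neighborhood of the origin.
\end{lemma}

\begin{proof}
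With the coefficients of $\F'(0)$, put
$L_0:=(A^i(0)+x^j\partial_jA^i(0))\partial_i+B(0)$ and
$$
 \G(W):=L_0W+\chi_\delta\,(\F(W)-L_0W).
$$
For small $\delta$, the forms $Q_0,Q_1$ of $\G'(0)$ are uniformly positive
on $\R^2$. The same holds for $L:=\G'(W)$ if $W$ is $C^3$-small.
Since $Q_1>0$, the matrix $\sum_i x^iA^i$ is positive on the boundary of a
large disc $\Delta$.

Let $I$ run over the ordered $m$-tuples of indices, and integrate
$\sum_I\partial_IV\cdot\partial_ILV$ by parts over $\Delta$. The boundary
term is non-negative. The interior terms of top order are $\frac12Q_0$ and
$mQ_1$, evaluated on $m$-th derivatives of $V$. The other terms of
$\partial_ILV$ are products $D^a(D^2A,DB)\,D^bV$ with $a+b\le m-1$.
Interpolation gives $\|V\|_0\le C\|LV\|_0$ and
$$
 \|V\|_m\le C_m\bigl(\|LV\|_m+\|V\|_{m-1}+\|W\|_{C^{m+2}}\|V\|_0\bigr)
$$
in the norms of $H^m(\Delta)$. Hence $L$ is injective and satisfies tame
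estimates.

To solve $LV=R$, extend $R$ to a function in $C_c^\infty(\R^2)$, and solve
the symmetric hyperbolic system $\partial_sY+LY=0$ with $Y|_{s=0}=R$.
The coefficients grow at most linearly, so $Y(s)$ has compact support for
each $s$. The same integration by parts on $\R^2$ gives
$$
 \tfrac{d}{ds}\|D^mY\|_0\le-c_0\|D^mY\|_0+C_m\|Y\|_{m-1},
$$
with no last term if $m=0$. So every Sobolev norm of $Y$ decays
exponentially, and $V:=\int_0^\infty Y\,ds$ is a smooth solution.
The inverses of the operators $\G'(W)$ thus form a continuous tame family,
and the Nash--Moser inverse function theorem
\cite[Theorems II.3.1.1 and III.1.1.1]{Hamilton} applies.
\end{proof}

\begin{proposition}\label{prop:inverse}
Suppose that $h_p\ne0$, $\K(p)=0$ and $d\K(p)\ne0$, and that $\D(t_0)$
vanishes to infinite order at $p$. In suitable coordinates with
$h_p(\partial_y,\partial_y)\neq0$, put
$$
 \mathcal N(U):=\bigl(\partial_xU_2-\partial_yU_1,\
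 \partial_xU_1+\Phi(x,y,U_1,U_2,\partial_xU_2,\partial_yU_2)\bigr).
$$
Then the conclusion of Lemma \ref{lem:NM} holds for
$\F(W):=\mathcal N(dt_0+W)-\mathcal N(dt_0)$.
\end{proposition}

The local solutions of $\mathcal N(U)=0$ are exactly the differentials of
the solutions of $\D(t)=0$.

\begin{proof}
By Lemma \ref{lem:D}, $h_p$ has rank one. Choose coordinates such that
$\partial_x$ spans its kernel and $\K_y(p)>0$. Then $\sigma=k=0$ and
$k_y>0$ at $p$. Replacing $y$ with $y+Cx^2/2$ adds $C$ to $\sigma_x(p)$ and
does not change $\sigma_y,k_x,k_y$ at $p$. We may therefore assume that
\begin{equation}\label{eq:form}
 2\sigma_x\,s_1^2+(2\sigma_y+k_x)\,s_1s_2+k_y\,s_2^2
\end{equation}
is positive definite at $p$.

All linearizations of $\mathcal N$ are symmetric. Up to terms vanishing to
infinite order at $p$, the coefficients of $\F'(0)$ are
$$
 A^1=\begin{pmatrix}0&1\\1&2\sigma\end{pmatrix},\quad
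 A^2=\begin{pmatrix}-1&0\\0&\sigma^2+k\end{pmatrix},\quad
 B=\begin{pmatrix}0&0\\b_1&b_2\end{pmatrix},
$$
and $b_2(p)=\sigma_x+k_y$ by \eqref{eq:P}. So, at $p$, the $(2,2)$-entry of
$Q_0$ is $k_y>0$, and $Q_1$ is the form \eqref{eq:form} in the second
components of $\xi_1,\xi_2$.

Now use $(x-xy,\ y+(x^2-y^2)/2)$ as independent variables, keeping the same
unknowns. At $p$, this adds $-\xi_1^TA^2\xi_1-\xi_2^TA^2\xi_2$ to $Q_1$,
which becomes positive definite. It adds $2A^2$ to $Q_0$. Next, replace
$\F(W)$ with $e^{\Lambda y}\F(e^{-\Lambda y}W)$. This leaves $Q_1$ unchanged
and adds $\operatorname{diag}(2\Lambda,0)$ to $Q_0(p)$, which becomes
positive definite for large $\Lambda$. Apply Lemma \ref{lem:NM} and undo the
two substitutions. (The disc $\Delta$ is taken in the new variables.)
\end{proof}

\section{Metrics with hyperbolic lenses}\label{sec:lens}

\subsection{The model}
Put $\square_r:=[-r,r]^2$ and
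$$
 \mu(y):=e^{-1/y^2}\cos(1/y),\qquad
 \phi:=y+\frac{y^2}2+\frac{x^4}{12}-\frac{\mu(y)x^2}2,\qquad
 f_0:=(x,y,\phi).
$$
Let $g_0$ be the metric of $f_0$. Since $g_0+d\phi^2=dx^2+dy^2$, we have
\begin{gather*}
 \lambda_0=1-\phi_x^2-\phi_y^2=-2y+O(y^2)+O(x^6),\\
 \K_0=\det D^2\phi=\alpha x^2-\mu(y),\qquad
 \alpha:=1+\tfrac12\mu\mu''-\mu'^2-\tfrac12\mu''x^2 .
\end{gather*}
The origin is a non-degenerate point of the first kind, and $h_0$ is a
multiple of $dy^2$. On $\{\lambda_0=0\}$ we have $y=O(x^6)$ and
$\K_0=x^2+O(x^3)$. So $\kappa_L$ has a double zero at the origin, and no
other zero nearby.

Fix a small $r_0$ with $\mu(r_0)<0$. We call the components of
$\{\K_0<0\}$ in $\square_{r_0}$ the \emph{lenses}. Since $(x\sqrt\alpha,y)$
are coordinates and the zeros of $\mu$ other than $0$ are simple, the
following properties hold.
\begin{itemize}
\item The lenses are open discs with disjoint closures, which shrink to the
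origin. On their boundaries $d\K_0\ne0$, and on their closures
$\lambda_0\ne0$.
\item If $0<r\le r_0$ and $\mu(r)<0$, then each lens meeting $\square_r$
lies in its interior. The set $\{\K_0>0\}$ is connected in the interior of
$\square_r$, and its union with the lenses is dense.
\end{itemize}

Let $\M$ be the set of smooth metrics on $\square_{r_0}$ which equal $g_0$
outside the lenses and satisfy $\lambda\ne0$ and $\K<0$ in the lenses.
It is a $G_\delta$ subset of a closed affine subspace of a Fr\'echet space,
hence a Baire space. Each $g\in\M$ agrees with $g_0$ to infinite order at
every point outside the lenses. So it has the properties in the last
sentence of Theorem \ref{thm:D}.

\begin{definition}
Let $g\in\M$ and $r\le r_0$. A smooth solution $t$ of $\D_g(t)=0$ on
$\square_r$ is of \emph{class $(r,N)$} if
$$
 \|t\|_{C^{10}}\le N,\quad \hat g\ge\frac{dx^2+dy^2}N,\quad
 |a^{11}|\ge\frac1N,\quad|\sigma|\le\frac14,\quad X^2\K_0\ge1 .
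$$
\end{definition}

\begin{lemma}\label{lem:class}
The time function of any smooth realization of $g\in\M$ at the origin is of
class $(r,N)$ for some rational $r$ and some integer $N$.
\end{lemma}

\begin{proof}
At the origin, $H$ is a non-zero multiple of $dy^2$ by Lemma \ref{lem:D}.
Thus $a^{11}\ne0$ and $\sigma=0$ there. As $d\K_0=0$ at the origin, we also
have $X^2\K_0=2$.
\end{proof}

For such a solution, define $z$ on $\square_{r/2}$ by $Xz=0$ and $z(0,y)=y$.
Then $z_y>0$, and $X=\partial_x$ in the coordinates $(x,z)$.

\begin{lemma}\label{lem:tips}
Let $D\subset\square_{r/4}$ be a lens, and write $z(D)=(z_-,z_+)$.
At a point of $\partial D$ where $X\K_0=0$, either $z=z_-$ and
$\partial_y\K_0<0$, or $z=z_+$ and $\partial_y\K_0>0$.
\end{lemma}

\begin{proof}
The function $\K_0$ is convex along the integral curves of $X$. So the
integral curve through such a point misses $D$, and $z=z_\pm$ on it. Since
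$d\K_0\neq0$, we have $\partial_y\K_0\ne0$. Its sign is determined by the
side on which $D$ lies.
\end{proof}

\subsection{Estimates on the caps}
For the rest of this section, fix $g\in\M$, a lens $D\subset\square_{r/4}$,
and a point $q\in D$. Fix also a smooth symmetric tensor $S$ near $q$, an
integer $M\ge11$, and $\psi\in C_c^\infty(\R^2)$ with $\int\psi\ne0$. Put
$\psi_n:=n^{-M}\psi(n(\cdot-q))$. We consider metrics
\begin{equation}\label{eq:pulse}
 g_n=g+\psi_nS+e_n+e_n'\in\M\qquad(n\to\infty),
\end{equation}
where $\supp e_n\subset\supp\psi_n$, and where
$\|e_n\|_{C^j}=O(n^{j-M-1})$ and $\|e'_n\|_{C^j}=O(n^{-\infty})$ for every
$j$. In particular, $g_n\to g$ in $C^{10}$.

Assume that each $g_n$ has a solution $t_n$ of class $(r,N)$. Along a
subsequence, $t_n$ converges in $C^9$ to a solution $t$ for $g$, to which
Lemma \ref{lem:tips} still applies. Let $z_n$ and $z$ be the corresponding
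first integrals.

\begin{proposition}\label{prop:cap}
All derivatives of $t_n$ are bounded, uniformly in $n$, on compact subsets
of $D\setminus\{z=z(q)\}$.
\end{proposition}

\begin{proof}
We treat $\{z<z(q)\}$; for the other side, replace $y$ with $-y$.
Let $\Omega$ be a small neighborhood of $\bar D$ with $\K_0>0$ on
$\bar\Omega\setminus\bar D$. On compact subsets of $\Omega\setminus\bar D$,
we have $g_n=g_0$ and the equation is uniformly elliptic. There, Schauder
estimates bound all derivatives of $t_n$. We show by induction on
$\ell\ge10$ that $t_n$ is bounded in
$H^\ell_{\rm loc}(\Omega\cap\{z<z(q)\})$. The case $\ell=10$ is assumed.

\smallskip\noindent\emph{Step 1: the differentiated equation.}
Apply $\partial_y^\ell$ to \eqref{eq:normal}, and put
$u:=\partial_y^\ell t_n$. The terms containing derivatives of $t_n$ of order
greater than $\ell$ are the operator \eqref{eq:P} applied to $u$, and
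$\ell(2\sigma_yXu+k_yu_y)$. In any other term, at most one factor has order
$\ge\ell-1$, because $2(\ell-3)>\ell$. By the induction hypothesis and the
Sobolev inequality, these other terms are bounded in $L^2_{\rm loc}$.

Pass to the coordinates $(x,z_n)$. In Steps 1 and 2, we write $z$ for $z_n$,
and $k$ for $k\,(\partial_yz_n)^2$. Multiply $u$ by a fixed cutoff function
supported in $\Omega$ and equal to $1$ near $\bar D$. The commutator is
bounded by the elliptic estimates. We obtain
\begin{equation}\label{eq:high}
 u_{xx}+ku_{zz}+(\ell+1)k_zu_z+\beta_1u_x+\beta_2ku_z=R ,
\end{equation}
with new uniformly bounded functions $\beta_1,\beta_2$. Fix a level $z_0$
below the limiting value $z(q)$. Then $u$ and $R$ are bounded in
$L^2(\{z<z_0\})$ for large $n$. The coefficient $k$ converges in $C^2$ to a
function $k_\infty$, which is a positive multiple of $\K$.

\smallskip\noindent\emph{Step 2: the multiplier.}
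By Lemma \ref{lem:tips}, $\partial_zk_\infty<0$ at the points of
$\{z\le z_0\}$ where $k_\infty=\partial_xk_\infty=0$. So, for a large
constant $C_1$,
$$
 \tfrac12C_1(\partial_xk_\infty)^2-(\ell+\tfrac12)\partial_zk_\infty>0
 \qquad\text{on }\{k_\infty=0,\ z\le z_0\}.
$$
Let $b$ be the product of $C_1\partial_xk_\infty$ with a cutoff function
equal to $1$ on $\{k_\infty=0\}$ and supported very near this set. There are
constants $\epsilon,c_0,C_2>0$ such that, for large $n$,
\begin{equation}\label{eq:choice}
 |\vartheta|\le\tfrac14\quad\bigl(\vartheta:=(b^2+\epsilon)k\bigr),\qquad
 \tfrac12bk_x-(\ell+\tfrac12)k_z\ge c_0-C_2k^2
\end{equation}
on the part of $\supp u$ where $z\le z_0$. Put $w:=(z_0-z)^m$ and
$\omega:=-w'$, where $m\ge4$. Multiply \eqref{eq:high} by
$$
 w(bu_x-u_z)-(\tfrac12+\vartheta)\omega u
$$
and integrate over $\{z<z_0\}$. There are no boundary terms, and the left
side becomes the integral of
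\begin{multline*}
 \omega\bigl[(1+\vartheta)u_x^2+bk\,u_xu_z+\vartheta k\,u_z^2\bigr]
 +w\bigl[\tfrac12bk_x-(\ell+\tfrac12)k_z\bigr]u_z^2\\
 +w\,O\bigl((|u_x|+|ku_z|)|Du|\bigr)
 +O\bigl((\omega+|\omega'|)|u||Du|\bigr).
\end{multline*}
The implied constants do not depend on $m$ or $n$. By \eqref{eq:choice}, the
first bracket is at least $\frac12u_x^2+\epsilon k^2u_z^2$. Also
$\omega\ge mw/C$. So, for large $m$, the sum of the first three terms is at
least $\frac12c_0w|Du|^2$. Since $(\omega^2+\omega'^2)/w$ is bounded, the
Cauchy--Schwarz inequality gives
$$
 \int_{z<z_0}w|Du|^2\le C\int_{z<z_0}(u^2+R^2)\le C' .
$$

\smallskip\noindent\emph{Step 3: the other derivatives.}
As $z_0$ is arbitrary, $\partial_y^{\ell+1}t_n$ and
$\partial_x\partial_y^\ell t_n$ are bounded in
$L^2_{\rm loc}(\Omega\cap\{z<z(q)\})$. By \eqref{eq:normal}, any other
derivative of order $\ell+1$ is a combination, with bounded coefficients, of
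derivatives of that order with fewer $x$'s and of lower order terms as in
Step 1. This completes the induction.
\end{proof}

\subsection{Identification of the second fundamental form}

\begin{proposition}\label{prop:pulse}
The tensor $S(q)$ is a scalar multiple of the Hessian $H(q)$ of the limit
$t$.
\end{proposition}

\begin{proof}
Take linear coordinates $(\xi,\zeta)$ centered at $q$, with
$\partial_\xi=X(q)$ and $\partial_\zeta=\sqrt{-k(q)}\,\partial_y$. Then
$a^{ij}(q)\partial_i\partial_j$ is a multiple of
$\partial_\xi^2-\partial_\zeta^2$, and the curve $\{z=z(q)\}$ is tangent to
$\{\zeta=0\}$. Choose $\rho$ with $\supp\psi_n\subset\{|\zeta|<\rho/n\}$.

For a small fixed $\epsilon$, Proposition \ref{prop:cap} bounds all
derivatives of $t_n$ on the segments
$\{\zeta=\pm\epsilon,\ |\xi|\le4\epsilon\}$. The characteristics near $q$
satisfy $|d\xi/d\zeta|\le2$ for large $n$. We propagate the bounds in the
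two trapezoids
$\{\rho/n\le|\zeta|\le\epsilon,\ |\xi|\le2\epsilon+2|\zeta|\}$, where $g_n$
is bounded in $C^\infty$. Solve the equation for $t_{\zeta\zeta}$. For
$\ell\ge10$, the function $\partial_\xi^\ell t_n$ satisfies a linear
hyperbolic equation with $C^1$-bounded principal coefficients and bounded
lower order ones, whose right side is controlled by the $C^\ell$-norm of
$t_n$. Integration along the characteristics bounds its first derivatives,
and the equation bounds the other derivatives of order $\ell+1$.
By induction,
\begin{equation}\label{eq:outside}
 |D^jt_n|\le C_j\quad\text{on }
 \{\rho/n\le|\zeta|\le\epsilon,\ |\xi|\le2\epsilon\}\qquad(j\ge0).
\end{equation}

Let $T_n$ be the Taylor polynomial of $t_n$ of degree $M+2$ at
$(0,-\rho/n)$. Its coefficients are bounded. At that point, $\D_g(T_n)$ has
the same $M$-jet as $\D_g(t_n)$, and this jet is $O(n^{-\infty})$. So
$\D_g(T_n)=O(n^{-M-1})$ on balls of radius $O(1/n)$ about $q$.
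On the other hand, \eqref{eq:top} and \eqref{eq:pulse} give
$$
 \D_g(t_n)=\D_g(t_n)-\D_{g_n}(t_n)
 =\tfrac12\hat\lambda^{-1/2}\cof(S)^{ij}\partial_i\partial_j\psi_n+O(n^{1-M}).
$$
Put $V_n:=n^M(t_n-T_n)(\cdot/n)$. Integrating \eqref{eq:lin} along the
segment from $T_n$ to $t_n$, we find
$$
 \partial_i(a_n^{ij}\partial_jV_n)
 =c_1\cof(S(q))^{ij}\partial_i\partial_j\psi+o(1)
$$
locally uniformly on $\R^2$. Here $c_1\ne0$ is a constant, and
$a_n^{ij}\to a^{ij}(q)$ in $C^1_{\rm loc}$. By \eqref{eq:outside},
$V_n\to0$ in $C^1_{\rm loc}(\{\zeta\le-\rho\})$. The energy estimate for the
wave equation shows that $V_n$ converges in $H^1_{\rm loc}$ to the solution
$V$ of
\begin{equation}\label{eq:wave}
 a^{ij}(q)\partial_i\partial_jV=c_1\cof(S(q))^{ij}\partial_i\partial_j\psi,
 \qquad V=0\ \text{ on }\{\zeta\le-\rho\}.
\end{equation}

On compact subsets of $\{\zeta>\rho\}$, \eqref{eq:outside} gives
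$D^{M+1}V_n=O(1/n)$. So $V$ is a polynomial on this half-plane. By finite
speed of propagation, it vanishes on an open subset of the half-plane, and
hence on all of it. Therefore $V$ has compact support.

Integrate \eqref{eq:wave} against a quadratic polynomial $Q$ with
$a^{ij}(q)Q_{ij}=0$. As $\int\psi\ne0$, we obtain
$\cof(S(q))^{ij}Q_{ij}=0$. Hence $\cof S(q)$ is a multiple of $(a^{ij}(q))$,
which is the assertion.
\end{proof}

\section{Proof of main results}\label{sec:proofs}

\subsection{Realizations and deformations}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Choose coordinates with $c(y)=(0,y)$ and $g_{12}=0$ along $c$. Put
$e(y):=g_{11}(0,y)$ and $m(y):=\Gamma_{22,1}(0,y)$. Then $\partial_x$ is
null at $p$, so $e(0)=0$ and $m(0)\ne0$. If $f$ is a realization with
$f\circ c=\gamma$, then $V(y):=f_x(0,y)$ satisfies
\begin{equation}\label{eq:V}
 \inner V{\gamma'}=0,\qquad\inner VV=e,\qquad\inner V{\gamma''}=m .
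\end{equation}
Take lightlike normal fields $n_\pm$ along $\gamma$ with
$\inner{n_+}{n_-}=1$, and put $k_\pm:=\inner{\gamma''}{n_\pm}$.
For $V=v_+n_++v_-n_-$, the system \eqref{eq:V} becomes
$$
 2v_+v_-=e,\qquad k_+v_++k_-v_-=m .
$$
At $y=0$, its solutions are $(m/k_+,0)$ if $k_+\ne0$, and $(0,m/k_-)$ if
$k_-\ne0$. At each of them the Jacobian is $\pm2m(0)\neq0$, so each extends
to a unique germ. Since $\inner{\gamma''}{\gamma''}=2k_+k_-$, there are two
germs $V$ if $\gamma''(0)$ is not lightlike, and one otherwise.

It remains to show that each $V$ comes from exactly one realization.
Write $\gamma=(\bar\gamma,\gamma_3)$ and $V=(\bar V,V_3)$. As $V(0)$ is
lightlike, $V_3(0)\ne0$. By \eqref{eq:normal} and Fact \ref{fact:cauchy},
there is a unique solution of $\D(t)=0$ with $t(0,y)=\gamma_3$ and
$t_x(0,y)=V_3$. This also holds for smooth data if $\K(p)<0$.

Along $c$, the Gram matrix of $(\bar V,\bar\gamma')$ is $(\hat g_{ij})$, and
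$\bar\gamma''\cdot\bar V=m+\gamma_3''V_3=\hat\Gamma_{22,1}$.
Differentiating the Gram matrix determines the other three inner products
of $\bar V',\bar\gamma''$ with $\bar V,\bar\gamma'$. Hence
$(\bar V,\bar\gamma')$ satisfies the same linear ordinary differential
equation as $(\bar f_x,\bar f_y)$, for any local isometry $\bar f$ from
$\hat g$ to $\R^2$. Exactly one $\bar f$ has the $1$-jet
$(\bar\gamma(0),\bar V(0),\bar\gamma'(0))$ at $p$. Then $f=(\bar f,t)$ is the
required realization.

Finally, given a realization with time function $t$, solve the Cauchy
problem with the data $t(0,y)+sy^2$ and $t_x(0,y)$. This yields a smooth
family $f_s$ through it. By \eqref{eq:Theta}, $d\Theta/ds\ne0$, so the germs
$f_s$ are pairwise non-congruent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The case $\K(p)<0$ is contained in Theorem \ref{thm:A}. In the other cases,
take coordinates with $h_p(\partial_y,\partial_y)\neq0$ and Cauchy data with
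$dt(\eta)\ne0$. Equation \eqref{eq:normal} determines a formal solution at
$p$. By Borel's lemma, there is a smooth $t_0$ such that $\D(t_0)$ vanishes
to infinite order at $p$. Note that if a function $R$ vanishes to infinite
order at $p$, then $\chi_\delta R\to0$ in $C^\infty$ as $\delta\to0$.

Suppose that $\K(p)=0$, and take the coordinates and the map $\G$ given by
Proposition \ref{prop:inverse}. For small $\delta$, put
$W:=\G^{-1}(-\chi_\delta\mathcal N(dt_0))$. Then $\mathcal N(dt_0+W)=0$ near
$p$, which gives a realization.

Now let $t_0$ be the time function of a given realization. By Borel's lemma
again, there is a smooth $u$ with $u(0,y)=y^2$ and $u_x(0,y)=0$ such that
$\D'(t_0)u$ vanishes to infinite order at $p$. Extend $du$ to a function
$\dot W$ on $\Delta$. Then $R:=\G'(0)\dot W$ vanishes to infinite order at
$p$. Put
$$
 W_s:=\G^{-1}\bigl(s(1-\chi_\delta)R\bigr).
$$
On a neighborhood of $p$ independent of $s$, we have
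$\mathcal N(dt_0+W_s)=0$. This gives a smooth family of realizations through
the given one. As $\delta\to0$, the derivative $\partial_sW_s|_{s=0}$ tends
to $\dot W$ in $C^\infty$. By \eqref{eq:Theta}, $d\Theta/ds\ne0$ at $s=0$ if
$\delta$ is small. So the deformation is non-trivial.

If $\K(p)>0$, then $\D'(t_0)$ is elliptic on a small disc $\Delta$ and has
no term of order zero. By Schauder theory, $v\mapsto\D(t_0+v)-\D(t_0)$ is a
local diffeomorphism from
$\{v\in C^{2,1/2}(\Delta)\,;\,v|_{\partial\Delta}=0\}$ to $C^{1/2}(\Delta)$.
The two arguments above apply with this map in place of $\G$, after $u$ is
cut off near $\partial\Delta$. The resulting solutions are smooth in
$(s,x,y)$ near $p$ by elliptic regularity.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:C}]
By Lemma \ref{lem:inv}, Theorem \ref{thm:A} applies in case (1), and Theorem
\ref{thm:B} applies in cases (2) and (3).
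\end{proof}

\begin{remark}
If $p$ is of the first kind and $\kappa_L(p)\ne0$, we may take
$\{\lambda=0\}$, parametrized by arclength, as the $y$-axis. Then
$\Theta=2\kappa_L(p)\kappa_N(p)$ by the formulas in
\cite[Sections 5 and 6]{Honda}. So $\kappa_N$ is extrinsic at such points
for all smooth surfaces.
\end{remark}

\begin{example}\label{ex:flat}
The real analytic metric $g=dx^2+(x^2-y^2)\,dy^2$ has $h_0=0$ and has no
smooth realization at the origin. Indeed, all $\Gamma_{ij,k}$ vanish there.
So each $f_{ij}(0)$ would be normal to the tangent plane, and hence a
multiple of the lightlike vector $f_y(0)$. This contradicts the identity
$$
 \inner{f_{xx}}{f_{yy}}-\inner{f_{xy}}{f_{xy}}
 =-\tfrac12(g_{11,yy}-2g_{12,xy}+g_{22,xx})=-1 .
$$
\end{example}

\subsection{Non-existence and local rigidity}

\begin{proof}[Proof of Theorem \ref{thm:D} (1)]
Let $\mathcal E_{r,N}\subset\M$ be the set of metrics having a solution of
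class $(r,N)$. Suppose that its closure contains a neighborhood
$\mathcal O$ of some $g\in\M$. Take a point $q$ in a lens contained in
$\square_{r/4}$, and put $S:=dx^2+dy^2$. If $M$ is large, then
$g+\psi_nS\in\mathcal O$ for large $n$. Choose $g_n\in\mathcal E_{r,N}$
within $e^{-n}$ of $g+\psi_nS$ in the $C^n$-norm. These metrics have the
form \eqref{eq:pulse}. By Proposition \ref{prop:pulse}, $S(q)$ is a multiple
of $H(q)$. This is impossible, since $\K(q)<0$ makes $H(q)$ indefinite.

So each $\mathcal E_{r,N}$ is nowhere dense. By Baire's theorem, some
$g\in\M$ lies in no $\mathcal E_{r,N}$ with $r$ rational and $N$ an integer.
By Lemma \ref{lem:class}, it has no smooth realization at the origin.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D} (2)]
Let $\mathcal S$ be the set of smooth maps $f:\square_{r_0}\to\L^3$ which
equal $f_0$ outside the lenses and whose metric belongs to $\M$. It is a
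Baire space for the same reason as $\M$. On the lenses, $f\in\mathcal S$ has
a unit normal $\nu$ and a non-degenerate second fundamental form $\II_f$.

\smallskip\noindent\emph{Step 1: the choice of $f$.}
Let $q$ lie in a lens contained in $\square_{r/4}$. Let
$\mathcal E_{r,N,q}$ be the set of $f\in\mathcal S$ whose metric has a
solution of class $(r,N)$ such that the lines $\R H(q)$ and $\R\,\II_f(q)$
make an angle at least $1/N$ in the space of symmetric matrices.

Suppose that the closure of this set contains a neighborhood of some $f$,
with metric $g$. For large $M$ and $n$, the neighborhood contains
$f+\psi_n\nu$, whose metric is
$$
 g-2\psi_n\II_f+\inner\nu\nu d\psi_n^2+\psi_n^2\inner{d\nu}{d\nu}.
$$
Choose $f_n\in\mathcal E_{r,N,q}$ within $e^{-n}$ of $f+\psi_n\nu$ in the
$C^n$-norm. The metrics of $f_n$ have the form \eqref{eq:pulse} with
$S=-2\II_f$. So $\II_f(q)$ is a multiple of the limit $H(q)$. As
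$\II_{f_n}(q)\to\II_f(q)$, this contradicts the condition on the angle.

By Baire's theorem, we may fix $f\in\mathcal S$ outside all the sets
$\mathcal E_{r,N,q}$ with $r$ and $q$ rational and $N$ an integer.

\smallskip\noindent\emph{Step 2: congruence on the lenses.}
Let $\tilde f$ be a smooth realization of the metric of $f$ at the origin.
Its time function is of class $(r,N)$ for some rational $r$ and all large
$N$. Let $D\subset\square_{r/4}$ be a lens. By Step 1, $\II_{\tilde f}$ is
proportional to $\II_f$ at the rational points of $D$, and hence on all of
$D$. By the Gauss equation, the two forms have the same non-zero
determinant. So $\II_{\tilde f}=\pm\II_f$, with a constant sign. By the
fundamental theorem for spacelike or timelike surfaces,
$\tilde f=T_D\circ f$ on $D$ for an isometry $T_D$ of $\L^3$.

\smallskip\noindent\emph{Step 3: unique continuation.}
Fix $r'<r/4$ with $\mu(r')<0$, and a lens $D_0\subset\square_{r'}$.
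Composing $\tilde f$ with $T_{D_0}^{-1}$, we may assume that $\tilde f=f$ on
$D_0$. Let $Z$ be the interior of the set $\{\tilde f=f\}$, and let $t$ and
$\tilde t$ be the third components of $f$ and $\tilde f$.

Let $q'\in\bar Z$ be a point outside the lenses. There $\tilde f$, $f$ and
$f_0$ have the same infinite jet. So, near $q'$, both $t$ and $\tilde t$
solve $\D=0$. By \eqref{eq:lin},
$$
 \partial_i\bigl(\bar a^{ij}\partial_j(\tilde t-t)\bigr)=0,
$$
where the smooth coefficients $\bar a^{ij}$ have the same jet at $q'$ as the
coefficients $a^{ij}$ of $t$. If $\tilde t=t$ near $q'$, then $q'\in Z$,
because a local isometry to $\R^2$ is determined by its $1$-jet.

First take $q'\in\partial D_0$ with $X\K_0\ne0$, where $X$ is the vector
field of $t$. Such a point exists, because $Xx=1$ prevents $X$ from being
everywhere tangent to a closed curve. Put $\varphi:=-\K_0$. To infinite
order at $q'$, the principal symbol $\mathfrak p$ is a non-zero multiple of
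$\xi(X)^2+k\,\xi(\partial_y)^2$. Thus $\mathfrak p(q',d\varphi)\ne0$.
At a non-zero characteristic covector over $q'$, we have $\xi(X)=0$, and
$\{\mathfrak p,\{\mathfrak p,\varphi\}\}$ is a positive multiple of
$$
 -2\,\xi(\partial_y)^2\,(Xk)(X\varphi)>0 .
$$
Fact \ref{fact:UC} gives $q'\in Z$. In particular, $Z$ meets $\{\K_0>0\}$.

Next take any $q'\in\bar Z$ with $\K_0(q')>0$. The equation is elliptic near
$q'$, so Fact \ref{fact:UC} again gives $q'\in Z$. By connectedness, $Z$
contains the part of $\{\K_0>0\}$ in the interior of $\square_{r'}$.

Finally, let $D\subset\square_{r'}$ be any lens. At a point of $\partial D$,
the maps $T_D\circ f$ and $f$ have the same $2$-jet, namely that of
$\tilde f$. The first and second derivatives of $f$ span $\L^3$ there, since
$\phi_{yy}\ne0$. So $T_D$ is the identity. Therefore $\tilde f=f$ on a dense
subset of $\square_{r'}$, and hence on $\square_{r'}$.
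\end{proof}

\begin{thebibliography}{99}
\bibitem{CCSWY} G.-Q. Chen, J. Clelland, M. Slemrod, D. Wang and D. Yang,
\emph{Isometric embedding via strongly symmetric positive systems},
Asian J. Math. \textbf{22} (2018); arXiv:1502.04356.
\bibitem{CH} R. Courant and D. Hilbert,
\emph{Methods of Mathematical Physics, Vol.~II}, Interscience, 1962.
\bibitem{Efimov} N. V. Efimov,
\emph{Qualitative problems of the theory of deformation of surfaces},
Uspekhi Mat. Nauk \textbf{3} (1948), 47--158.
\bibitem{Hamilton} R. S. Hamilton,
\emph{The inverse function theorem of Nash and Moser},
Bull. Amer. Math. Soc. \textbf{7} (1982), 65--222.
\bibitem{Honda} A. Honda,
\emph{Isometric deformations of mixed type surfaces in Lorentz-Minkowski
space}, arXiv:1908.01967.
\bibitem{HST} A. Honda, K. Saji and K. Teramoto,
\emph{Mixed type surfaces with bounded Gaussian curvature in
three-dimensional Lorentzian manifolds}, arXiv:1811.11392.
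\bibitem{Hormander} L. H\"ormander,
\emph{The Analysis of Linear Partial Differential Operators IV},
Springer, 1985.
\bibitem{Kossowski} M. Kossowski,
\emph{Pseudo-Riemannian metric singularities and the extendability of
parallel transport}, Proc. Amer. Math. Soc. \textbf{99} (1987), 147--154.
\bibitem{Lin} C.-S. Lin,
\emph{The local isometric embedding in $\R^3$ of two-dimensional Riemannian
manifolds with Gaussian curvature changing sign cleanly},
Comm. Pure Appl. Math. \textbf{39} (1986), 867--887.
\bibitem{NM} G. Nakamura and Y. Maeda,
\emph{Local smooth isometric embeddings of low-dimensional Riemannian
manifolds into Euclidean spaces},
Trans. Amer. Math. Soc. \textbf{313} (1989), 1--51.
\bibitem{OpenAI} OpenAI,
\emph{A smooth metric with no local isometric immersion into three-space},
preprint, September 2026, github.com/openai/math.
\bibitem{Usmanov} Z. D. Usmanov,
\emph{On Efimov surfaces that are rigid `in the small'},
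Sb. Math. \textbf{187} (1996), 903--915.
\bibitem{WY} M.-T. Wang and S.-T. Yau,
\emph{Isometric embeddings into the Minkowski space and new quasi-local
mass}, arXiv:0805.1370.
\end{thebibliography}
\end{document}
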